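\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{times}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\sps}[1]{\sigma^{(1)}_{#1}\sigma^{(2)}_{#1}}
\begin{document}

\begin{center}
{\bf Maximal Smoothness and the Optimal Order of Spin-Flavor Symmetry\\ in the Moeller-Rosenfeld Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how far the Moeller-Rosenfeld cancellation can be carried for Dirac fermions of mass $M$ exchanging positive norm mesons of mass below $2M$ and spin at most $J$. The one boson exchange potential can be made $SU(2N)$ invariant up to an error $O(J^4v^{2J})$ in the velocity $v$. The order $2J$ is optimal: at that order a quadratic spin-orbit force survives, bounded below by the static exchange force. For $J=1$ the construction removes the spin-orbit term of the extended Moeller-Rosenfeld model and has $SU(2N)_W$ vertex symmetry. Smoothness is shown to be equivalent to two sum rules, which for the usual couplings conflict with linear chiral invariance.
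\end{abstract}

\section*{Introduction}

Pseudoscalar and vector exchange each give a tensor force with a $1/r^3$ singularity. Moeller and Rosenfeld$^{\cite{mr}}$ made the two singularities cancel, and Schwinger$^{\cite{sch}}$ noted that the meson masses need not be equal. Catto$^{\cite{cat}}$ proposed that this principle of maximum smoothness is the origin of $SU(6)_W$ vertex symmetry and of chiral invariance. His extended model includes scalar mesons and gives
\begin{equation}
V\propto P^F\Big[P^S-4\Big(\frac1{mr}+\frac1{m^2r^2}\Big){\bf L}\cdot{\bf S}\Big]\frac{e^{-mr}}{r}, \label{cat}
\end{equation}
where $P^S$ and $P^F$ exchange the spins and the flavors of the two fermions. The first term is invariant under $SU(2N)$, with $N$ the number of flavors. The second breaks the symmetry at first order in the velocity, and is as singular as the tensor force. In this paper we shall remove it and then find, for every maximal meson spin, the order at which the cancellations must stop.

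By a {\it multiplet} we mean a finite set of positive norm mesons with a common mass $0<m<2M$ and spins at most $J$, where $J\ge1$. Their couplings are Hermitian and respect Lorentz invariance, parity, charge conjugation and flavor $SU(N)$. Let ${\bf k}$ be the momentum transfer and ${\bf p}$ the mean of the initial and final momenta in the center of mass frame. Put
\begin{equation}
\mu=\sqrt{M^2-m^2/4},\qquad v=|{\bf p}|/\mu .
\end{equation}
The potential of the multiplet is the pole term ${\cal R}(v)/({\bf k}^2+m^2)$ of the on-shell Born amplitude. We keep its exact dependence on $v$ and $m/M$, and call ${\cal R}(0)$ the static potential. Different masses give different poles, so the symmetry must hold for each multiplet separately. The $SU(2N)$ invariant residues are those of the form $a+bP^SP^F$. Our results are as follows.

(a) {\it Let $N\ge2$, and let $a,b$ be real power series in $v^2$ with absolutely summable coefficients. For every $J$ there is a multiplet with}
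\begin{equation}
\|{\cal R}-a-bP^SP^F\|\le C\,J^4v^{2J}\qquad(v\le v_0<1), \label{upper}
\end{equation}
{\it where $C$ depends on $a,b,m/M,v_0$ but not on $J$.}

(b) {\it Let $N\ge2$. Every multiplet with ${\cal R}=a+bP^SP^F+O(v^{2J})$ has a quadratic spin-orbit term $Q_Jv^{2J}S_n^2$ in its flavor adjoint part, where $S_n$ is the total spin normal to the scattering plane and}
\begin{equation}
|Q_J|\ge\frac{2\mu^2}{(M+\mu)^2}\,|b(0)| . \label{lower}
\end{equation}
{\it No multiplet with a nonzero static potential is $SU(2N)$ invariant up to $O(v^{2J+1})$.}

(c) {\it If only invariance under spin rotations is required, the breaking can be postponed to order $v^{2J+1}$ with a nonzero static potential. This is optimal for $m\le\sqrt2M$.}

We first derive the residue and turn smoothness into a precise criterion. We then treat spins zero and one, where vertex symmetry and chiral symmetry enter. Finally we pass to larger multiplets and prove (a), (b) and (c).

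\section*{Quark-meson couplings}

We treat the two fermions as distinguishable, for example by color. Their initial momenta are $\pm({\bf p}-{\bf k}/2)$ and their final momenta $\pm({\bf p}+{\bf k}/2)$, with ${\bf k}\cdot{\bf p}=0$. The spin components along $\hat{\bf k}$, $\hat{\bf p}$ and ${\bf n}=\hat{\bf k}\times\hat{\bf p}$ are called $\sigma_k,\sigma_p,\sigma_n$. At the pole we put $i|{\bf k}|=m$, so that the mean four-momenta of the fermions are $\mu u_1$ and $\mu u_2$, with unit vectors $u_{1,2}=(x,\pm v\hat{\bf p})$. We shall use
\begin{equation}
\begin{gathered}
\xi=-v^2,\qquad x=\sqrt{1-\xi},\qquad \zeta=-u_1\cdot u_2=2\xi-1,\qquad s=2vx,\\
\alpha=\frac M\mu,\qquad \beta=\frac m{2\mu},\qquad \tau=\frac{\beta}{1+\alpha}.
\end{gathered}
\end{equation}
Note that $\alpha^2-\beta^2=1$ and $s^2=\zeta^2-1$.

In the Breit frame of a fermion, where its $u$ is at rest, the scalar, vector, pseudoscalar and axial bilinears are
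\[
2\mu,\qquad 2Mu+i\bsig\times{\bf k},\qquad \pm i\bsig\cdot{\bf k},\qquad 2\mu\,\bsig_\perp+\mbox{(a term along $k$)},
\]
where $\perp$ means transverse to ${\bf k}$. A meson of spin $l$ has a symmetric traceless polarization tensor $\epsilon$ transverse to $k$. Contracting $\epsilon$ with these bilinears and with factors of $u$, we find the vertices of the first fermion at the pole:
\begin{equation}
\begin{array}{ll}
e_l\,\epsilon(u,\dots,u)+l f_l\,\epsilon(u,\dots,u,\bsig\times\hat{\bf k}), &\quad P=C=(-1)^l,\\[2pt]
h_l\,\sigma_k\,\epsilon(u,\dots,u), &\quad P=-C=(-1)^{l+1},\\[2pt]
l c_l\,\epsilon(u,\dots,u,\bsig_\perp), &\quad P=C=(-1)^{l+1}.
\end{array}\label{vert}
\end{equation}
For the second fermion ${\bf k}$ is reversed. The list is complete, because a fermion-antifermion pair of total angular momentum $l\ge1$ has four states, two of each parity$^{\cite{hel}}$. For $l=0$ it has two, and we set $f_0=c_0=0$.

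Hermiticity makes the couplings real. We regard $e_l,f_l,h_l,c_l$ as real vectors with one component for each meson. Only the numbers $e_l^2$, $f_l^2$, $e_l\cdot f_l$, $h_l^2$, $c_l^2$ enter the potential, and they obey
\begin{equation}
e_l^2,\ f_l^2,\ h_l^2,\ c_l^2\ \ge0,\qquad (e_l\cdot f_l)^2\le e_l^2f_l^2 . \label{pos}
\end{equation}
Conversely, any numbers obeying (\ref{pos}) are realized by at most four mesons of each spin.

The mesons are flavor singlets or adjoints. For generators with ${\rm tr}\,t^at^b=\delta^{ab}$ we have $\sum t^a\otimes t^a=P^F-1/N$, so that
\begin{equation}
{\cal R}=R^{\rm sing}+R^{\rm adj}\,(P^F-1/N).
\end{equation}
The two channels have independent couplings. For $N\ge2$ the form ${\cal R}=a+bP^SP^F$ is equivalent to
\begin{equation}
R^{\rm adj}=bP^S,\qquad R^{\rm sing}=a+bP^S/N. \label{chan}
\end{equation}
From now on $R$ denotes either channel.

\section*{Spin Operators and the Exchange Residue}

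The sum of $\epsilon(u_1,\dots,u_1)\epsilon^*(u_2,\dots,u_2)$ over polarizations is a positive constant times the Legendre polynomial $P_l(\zeta)$. We absorb the constant in the couplings. The residue is minus the product of the vertices, as for an attractive scalar exchange.

A vertex $l\,\epsilon(u_j,\dots,u_j,a_j)$ with $a_j\cdot u_j=0$ is obtained by differentiating with respect to $u_j$ along $a_j$. One such derivative gives $-(a_1\cdot u_2)P_l'$ or $-(a_2\cdot u_1)P_l'$. Two give
\[
(a_1\cdot u_2)(a_2\cdot u_1)P_l''-(a_1\cdot a_2)P_l' .
\]
In the two Breit frames the direction $\hat{\bf p}$ becomes $\hat p_{1,2}=(\pm v,x\hat{\bf p})$, with $\hat p_1\cdot u_2=-\hat p_2\cdot u_1=s$ and $\hat p_1\cdot\hat p_2=\zeta$. For the $f$ and $c$ vertices respectively,
\[
a_{j}=(-1)^{j+1}\big(\sigma^{(j)}_n\hat p_j-\sigma^{(j)}_p n\big),\qquad a_j=\sigma^{(j)}_p\hat p_j+\sigma^{(j)}_n n .
\]
With $S_n=\frac12(\sigma_n^{(1)}+\sigma_n^{(2)})$, the residue in the Breit spin bases is therefore
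\[
E+sB\,S_n+A\,\sps n+F\,\sps p+G\,\sps k ,
\]
where, writing $C_l=\zeta P_l'+(\zeta^2-1)P_l''$,
\begin{equation}
\begin{gathered}
E=-\sum e_l^2P_l,\qquad B=2\sum e_l\cdot f_l\,P_l',\qquad G=\sum h_l^2P_l,\\
A=-\sum(f_l^2C_l+c_l^2P_l'),\qquad F=\sum(f_l^2P_l'+c_l^2C_l).
\end{gathered}\label{poly}
\end{equation}
It is useful to write
\begin{equation}
\begin{gathered}
F=x^2K_-+\xi K_+,\qquad A=x^2K_--\xi K_+,\\
K_\pm=\sum(f_l^2\pm c_l^2)\big[P_l'+(\zeta\mp1)P_l''\big].
\end{gathered}\label{K}
\end{equation}
We regard all these as polynomials in $\xi$. The degrees of $E,G,A,F$ are at most $J$, and those of $B,K_\pm$ at most $J-1$. The five polynomials $E,G,B,K_+,K_-$ determine the numbers in (\ref{pos}) uniquely, and are restricted only by those inequalities.

The symmetry acts on the conserved Wigner (Foldy-Wouthuysen) spin in the center of mass frame. The boost to this frame is along ${\bf p}$. It turns the initial and final spins of a fermion about ${\bf n}$ through opposite angles. Hence a Breit frame vertex $O$ becomes $UOU$, with $U$ a rotation about ${\bf n}$. We read off $U$ from the scalar bilinear in the center of mass frame, which for either fermion of energy $p_0$ is
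\[
2\mu U^2=2M+\frac{{\bf k}^2}{2(p_0+M)}-\frac{i|{\bf k}||{\bf p}|}{p_0+M}\,\sigma_n .
\]
At the pole $U^2=e^{-w\sigma_n}$, with
\begin{equation}
\cosh w=\frac{\alpha x+1}{\alpha+x},\qquad \sinh w=\frac{\beta v}{\alpha+x}. \label{w}
\end{equation}
Since $\sigma_p$ and $\sigma_k$ anticommute with $\sigma_n$, they are unchanged, and
\begin{equation}
R=e^{-2wS_n}\big(E+sB\,S_n+A\,\sps n\big)+F\,\sps p+G\,\sps k .
\end{equation}
Put $X=E+A$, $Z=E-A$ and $Y=Z+2F$. Evaluating the first term on $S_n=0,\pm1$ we obtain
\begin{equation}
R=Z+2F\,P^S+\Lambda\,S_n+Q\,S_n^2+T\,\sps k , \label{R}
\end{equation}
\begin{equation}
\begin{gathered}
\Lambda=sB\cosh2w-X\sinh2w,\\
Q=X\cosh2w-sB\sinh2w-Y,\qquad T=G-F .
\end{gathered}
\end{equation}
The five operators in (\ref{R}) are linearly independent. The last three are the spin-orbit, quadratic spin-orbit and tensor forces, and spin symmetry means that they vanish. The function $\Lambda$ is odd in $v$ and the other coefficients are even. We also have the inverse relations
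\begin{equation}
\begin{aligned}
X-Y\cosh2w&=Q\cosh2w+\Lambda\sinh2w,\\
sB-Y\sinh2w&=Q\sinh2w+\Lambda\cosh2w .
\end{aligned}\label{inv}
\end{equation}

\section*{Smoothness in the Potential Approximation}

In this section several multiplets of different masses may be present, and we keep the potential through first order in $v$, as in (\ref{cat}). A subscript $0$ on a capital letter denotes its value at $v=0$. Since $w=\tau v+O(v^3)$,
\begin{equation}
\Lambda=\Lambda_1v+O(v^3),\qquad \Lambda_1=2(B_0-\tau X_0). \label{L1}
\end{equation}
At the pole $vS_n=i{\bf S}\cdot({\bf k}\times{\bf p})/m\mu$ and $\sps k=-(\bsig^{(1)}\!\cdot{\bf k})(\bsig^{(2)}\!\cdot{\bf k})/m^2$. Let $\phi=e^{-mr}/4\pi r$ and let $S_{12}$ be the usual tensor operator. Omitting contact terms, each multiplet gives
\begin{align}
V={}&\Big[Z_0+2F_0P^S+\frac{T_0}3\,\bsig^{(1)}\!\cdot\bsig^{(2)}\Big]\phi \nonumber\\
&+\frac{T_0}3\Big(1+\frac3{mr}+\frac3{m^2r^2}\Big)\phi\,S_{12}+\frac{\Lambda_1}{m\mu}\,\frac{\phi'}r\,{\bf L}\cdot{\bf S}.
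\end{align}
For $m\ll M$ a scalar and a Dirac-coupled vector of coupling $g$ have $\Lambda_1/m\mu=g^2/2M^2$ and $3g^2/2M^2$. These are the standard values$^{\cite{nag}}$.

Expanding at small $r$, the $1/r^2$ terms cancel, and the total potential is
\[
\frac{\bar T\,S_{12}-\bar\Lambda\,{\bf L}\cdot{\bf S}}{4\pi r^3}
\]
plus terms whose radial functions are bounded by a constant times $1/r$. Here
\begin{equation}
\bar T=\sum_{\rm multiplets}\frac{T_0}{m^2},\qquad \bar\Lambda=\sum_{\rm multiplets}\frac{\Lambda_1}{m\mu}.
\end{equation}
With their flavor factors included, both are linear combinations of $1$ and $P^F$.

Suppose first that $\bar T=\bar\Lambda=0$. We have $\|r^{-1}L_i\psi\|\le\|\nabla\psi\|$, and Hardy's inequality gives $\|r^{-1}\psi\|\le2\|\nabla\psi\|$. So $V$ is bounded relative to the Laplacian with relative bound zero. By the Kato-Rellich theorem$^{\cite{rs}}$, $H=-\nabla^2/M+V$ is then self-adjoint on the Sobolev space $H^2$ and bounded below. Its eigenfunctions lie in $H^2$, so they are bounded and continuous.

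Otherwise choose an eigenstate of $P^F$ in which $(\bar T,\bar\Lambda)\ne(0,0)$. In the waves $^3P_0$, $^3P_1$, $^3P_2$ the expectation values of $\bar TS_{12}-\bar\Lambda{\bf L}\cdot{\bf S}$ are
\[
-4\bar T+2\bar\Lambda,\qquad 2\bar T+\bar\Lambda,\qquad -\tfrac25\bar T-\bar\Lambda .
\]
They do not all vanish, and their sum with weights $1,3,5$ is zero. One of them is therefore negative. A trial function in that wave, scaled to size $\varepsilon$, has energy $-c\,\varepsilon^{-3}+O(\varepsilon^{-2})$ with $c>0$. This is the familiar fall to the center$^{\cite{case}}$. We conclude:

{\it $H$ is bounded below if and only if $\bar T=\bar\Lambda=0$ in each flavor channel, and its bound state wave functions are then continuous. For a single multiplet this is equivalent to spin symmetry through first order in $v$.}

We call such a model smooth. The potential (\ref{cat}) has $\bar\Lambda\ne0$, so it is not smooth and has no ground state.

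The criterion cannot be met by a quark and an antiquark in a flavor singlet. From (\ref{poly}),
\[
T_0=\sum(-1)^l\big[h_l^2+\tfrac12l(l+1)(f_l^2-c_l^2)\big].
\]
Replacing one quark by an antiquark multiplies each term by the sign $C$ of (\ref{vert}), and the adjoint flavor factor becomes $(N^2-1)/N>0$. All terms of $\bar T$ are then non-negative. If they vanish, only the $e_l$ remain and $\Lambda_1=2\tau\sum e_l^2$. Thus no nonzero set of exchanges, of any spins, is smooth in that channel.

\section*{Vertex Symmetry and Chiral Symmetry for Spins Zero and One}

For $J=1$ we have
\begin{equation}
\begin{gathered}
T=h_0^2-f_1^2+(h_1^2-c_1^2)\zeta,\\
B=2e_1\cdot f_1,\qquad X_0=e_1^2+f_1^2-e_0^2-c_1^2 .
\end{gathered}
\end{equation}
The tensor force therefore cancels through order $v^2$ if and only if
\begin{equation}
h_0^2=f_1^2,\qquad h_1^2=c_1^2 . \label{W}
\end{equation}
Let $\pi$ be the normalized combination of pseudoscalar fields along $h_0$, and $\boldsymbol\omega$ that of vector fields along $f_1$. By the first condition their spin dependent vertices in (\ref{vert}) add up to $|f_1|\,\bsig\cdot\boldsymbol\Phi$, with $\boldsymbol\Phi=\hat{\bf k}\times\boldsymbol\omega+\hat{\bf k}\,\pi$. By the second, the $1^{++}$ and $1^{+-}$ fields form another triplet in the same way. This is $W$-spin invariance$^{\cite{lm}}$ of the vertex at the pole. It is thus a necessary consequence of spin symmetry through order $v^2$.

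We now remove the spin-orbit force. Take one pseudoscalar and two vector mesons, with
\begin{equation}
h_0=g,\qquad f_1=g\,(1,0),\qquad e_1=g\,(\tau,\sqrt{1-\tau^2}). \label{model}
\end{equation}
Let each come in $N^2$ flavor states with $U(N)$ symmetric couplings, so that the flavor factor is $P^F$. Then $Z=T=0$, $F=g^2$ and $B=2\tau g^2=\tau X_0$. Hence
\begin{equation}
{\cal R}=2g^2P^SP^F+O(v^2)
\end{equation}
for every $m<2M$. This is the invariant term of (\ref{cat}) with no spin-orbit companion, so the model is smooth. Its vertex is $g\sum t^a(\Phi^a_0+\bsig\cdot\boldsymbol\Phi^a)$, summed over the generators of $U(N)$, where $\Phi_0$ is the $u$ component of the vector field along $e_1$. The fields form a $2N\times2N$ matrix, and the vertex is $SU(2N)_W$ invariant.

Chiral invariance behaves differently. Consider the couplings used in Ref.~\cite{cat}, which have no derivatives on the quark fields. Let the vector mesons have Dirac couplings $g$ and Pauli couplings $\kappa/2M$, again regarded as vectors. With $\rho=m^2/4M^2$, the electric and magnetic form factors give $e_1=g+\rho\kappa$ and $f_1=\sqrt\rho\,(g+\kappa)$. Then (\ref{L1}) becomes
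\begin{align}
\tfrac12\Lambda_1={}&\big[2\sqrt\rho-\tau(1+\rho)\big](g^2+\rho\kappa^2)+\tau(e_0^2+c_1^2)\nonumber\\
&+2\sqrt\rho\,\big(1+\rho-2\tau\sqrt\rho\big)\,g\cdot\kappa . \label{chi}
\end{align}
All three coefficients are positive, since $\tau<\sqrt\rho<1$. If a scalar or vector meson is coupled at all, $\bar\Lambda=0$ therefore requires $g\cdot\kappa<0$ in some multiplet.

Suppose that the Yukawa terms and the free meson Lagrangian are invariant under a linear action of $SU(N)_L\times SU(N)_R$, with $N\ge2$. The element $q_L\to e^{2\pi i/N}q_L$ leaves the Dirac currents fixed. It multiplies the two chiral halves of the Pauli currents by $e^{\pm2\pi i/N}$. An invariant propagator cannot connect the two kinds of current, so $g\cdot\kappa=0$ at every mass. Thus {\it for these couplings, a linearly chiral invariant model containing a scalar or vector exchange is never smooth.} The proposal of Ref.~\cite{cat} that smoothness leads to chiral invariance does not survive the inclusion of the spin-orbit force.

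\section*{Larger Multiplets}

We now prove (a). By (\ref{chan}) it suffices to approximate, in one channel, a target $Z^*+2F^*P^S$, where $Z^*,F^*$ are real power series in $\xi$ with absolutely summable coefficients. Put $Y^*=Z^*+2F^*$ and
\begin{equation}
\begin{gathered}
K_+^*=\frac{\beta^2Y^*}{2(\alpha+x)^2},\qquad B^*=\frac{\beta(\alpha+1/x)Y^*}{(\alpha+x)^2},\qquad K_-^*=\frac{F^*-\xi K_+^*}{x^2},\\
E^*=Z^*+F^*-2\xi K_+^*,\qquad G^*=F^* .
\end{gathered}\label{star}
\end{equation}
By (\ref{K}) and (\ref{w}), these functions give $X=Y^*\cosh2w$ and $sB=Y^*\sinh2w$. By (\ref{inv}) they reproduce the target exactly. They are not polynomials, however.

The Taylor coefficients of $1-x$ are non-negative with sum $1$. So those of $1/(\alpha+x)$ are absolutely summable. The coefficients of $1/x$ and $1/x^2$ lie in $[0,1]$. Hence the Taylor coefficients of all five functions (\ref{star}) are bounded by one constant $C_0$.

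Let $[\;\cdot\;]$ denote truncation at degree $J-1$, and choose
\begin{equation}
\begin{gathered}
E=[E^*]-\lambda\xi^J,\qquad G=[G^*]+\lambda\xi^J,\qquad K_+=[K_+^*]+\lambda\xi^{J-1},\\
K_-=[K_-^*],\qquad B=[B^*],\qquad\lambda=8C_0J^4 .
\end{gathered}\label{choice}
\end{equation}
The residue is linear in $E,G,B,K_-$ and $\xi K_+$, with coefficients bounded for $v\le1$. For $v\le v_0<1$ each of these differs from its starred value by at most $\big(\lambda+C_0/(1-v_0^2)\big)v^{2J}$. This gives (\ref{upper}). It remains to check the positivity conditions (\ref{pos}).

Write $p_l(\xi)=P_l(2\xi-1)$. Rodrigues' formula gives
\[
\xi^j=\sum_{l\le j}\omega_{jl}\,p_l,\qquad \omega_{jl}=\frac{2l+1}{j+1}\prod_{i=1}^l\frac{j+1-i}{j+1+i}>0,
\]
and we set $\omega_{jl}=0$ for $l>j$. The product increases with $j$, so that
\begin{equation}
(j+1)\,\omega_{jl}\le(J+1)\,\omega_{Jl}\qquad(j\le J). \label{mono}
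\end{equation}
The basis polynomials of $B$, $K_-$ and $K_+$ are $p_l'$, $\frac12(\xi p_l')'$ and $\frac12((\xi-1)p_l')'$, with primes now denoting $d/d\xi$. Apply these three operations to $\xi^j/j$, $2\xi^j/j^2$ and $(2/j)\sum_{i=1}^j\xi^i/i$ respectively. In each case the result is $\xi^{j-1}$. A term $\xi^{j-1}$ therefore contributes
\begin{equation}
\begin{array}{lll}
\mbox{in $-E$ or $G$:} & \omega_{j-1,l} & \mbox{to $e_l^2$ or $h_l^2$},\\[2pt]
\mbox{in $B$:} & \omega_{jl}/j & \mbox{to $e_l\cdot f_l$},\\[2pt]
\mbox{in $K_-$:} & 2\omega_{jl}/j^2 & \mbox{to $f_l^2-c_l^2$},\\[2pt]
\mbox{in $K_+$:} & (2/j)\sum_{i=1}^j\omega_{il}/i & \mbox{to $f_l^2+c_l^2$},
\end{array}\label{table}
\end{equation}
with $l\ge1$ in the last three lines.

By (\ref{mono}), each entry with $j\le J$ is at most $2(J+1)\omega_{Jl}/j$. The truncated series in (\ref{choice}) thus contribute at most $D\omega_{Jl}$ in modulus to each of these numbers, where $D=4C_0J^2$. The $\lambda$ terms add $\lambda\omega_{Jl}$ to $e_l^2$ and $h_l^2$, and at least $2\lambda\omega_{Jl}/J^2$ to $f_l^2+c_l^2$. Since $\lambda=2DJ^2$, we obtain
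\[
e_l^2,\ f_l^2,\ h_l^2,\ c_l^2\ \ge\ D\omega_{Jl}\ \ge\ |e_l\cdot f_l| ,
\]
where for $l=0$ only $e_0^2$ and $h_0^2$ are concerned. This proves (\ref{pos}), and with it (a). The multiplet has at most $4J+2$ singlets and $4J+2$ adjoints, one for each $q\bar q$ partial wave of total angular momentum at most $J$.

\section*{The Optimal Order of $SU(2N)$ Symmetry}

We turn to (b). Write $[\xi^n]$ for a Taylor coefficient. For a polynomial $K$ of degree at most $n$ and a positive measure $\nu$ on $[1,\infty)$ with $\int d\nu/y<\infty$, the geometric series gives
\begin{equation}
[\xi^n]\Big(K(\xi)\int\frac{d\nu(y)}{y-\xi}\Big)=\int\frac{K(y)}{y^{n+1}}\,d\nu(y). \label{st}
\end{equation}
For $1/x^2$ the measure is a unit mass at $y=1$. For $1/x$ it is $dy/(\pi\sqrt{y-1})$.

The region $\xi\ge1$ corresponds to $\zeta\ge1$, where $P_l,P_l',P_l''$ are non-negative. From (\ref{K}) and (\ref{pos}) we draw three facts:
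\begin{equation}
\begin{gathered}
K_+(\xi)\ge0\quad(\xi\ge1),\qquad [\xi^{J-1}]K_+\ge\big|[\xi^{J-1}]K_-\big|,\\
K_+(1)=\sum\tfrac12l(l+1)(f_l^2+c_l^2)\ge|K_-(0)| .
\end{gathered}\label{facts}
\end{equation}
The second holds because only spin $J$ contributes, and its two basis polynomials have the same leading coefficient. The third follows from $|P_l'(\pm1)|=l(l+1)/2$.

Now $X-Y=-4\xi K_+$ and $X+Y=2Z+4x^2K_-$. Inserting these and (\ref{w}) in
\[
X-Y\cosh2w=(X-Y)\cosh^2w-(X+Y)\sinh^2w ,
\]
we find the exact identity
\begin{equation}
\begin{gathered}
X-Y\cosh2w=-\frac{4\xi x^2}{(\alpha+x)^2}\,\Psi,\\
\Psi=\Big(\alpha+\frac1x\Big)^2K_+-\beta^2K_--\frac{\beta^2Z}{2x^2}.
\end{gathered}\label{psi}
\end{equation}

Suppose that ${\cal R}=a+bP^SP^F+O(v^{2J})$, and consider the adjoint channel. There $Z$ and $Q$ are $O(v^{2J})$. Being odd, $\Lambda$ is $O(v^{2J+1})$. By (\ref{inv}) the left side of (\ref{psi}) is $Q+O(v^{2J+2})$. Therefore $\Psi=O(\xi^{J-1})$ and
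\begin{equation}
Q=-\frac{4\,\xi^J}{(1+\alpha)^2}\,[\xi^{J-1}]\Psi+O(\xi^{J+1}).
\end{equation}
The term in $Z$ does not contribute to this coefficient. Applying (\ref{st}) to the other terms,
\begin{equation}
[\xi^{J-1}]\Psi=[\xi^{J-1}]\big(\alpha^2K_+-\beta^2K_-\big)+\frac{2\alpha}\pi\int_1^\infty\frac{K_+(y)\,dy}{y^J\sqrt{y-1}}+K_+(1).
\end{equation}
By (\ref{facts}) and $\alpha>\beta$, the first two terms are non-negative. Also $b(0)=2F_0=2K_-(0)$. Hence
\begin{equation}
|Q_J|\ge\frac{4K_+(1)}{(1+\alpha)^2}\ge\frac{2|b(0)|}{(1+\alpha)^2}, \label{QJ}
\end{equation}
which is (\ref{lower}).

Finally suppose that the invariance holds up to $O(v^{2J+1})$. Then $Q_J=0$, and (\ref{QJ}) and (\ref{facts}) force all adjoint $f_l$ and $c_l$ to vanish. Now $Z=E$ and $T=G$ are polynomials in $\xi$ of degree at most $J$ that are $O(v^{2J+1})$, so they vanish too. The adjoint channel is thus empty and $b=O(v^{2J+1})$.

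By (\ref{chan}), the singlet polynomial $F$ then vanishes. Since $F(1)=K_+(1)$, the singlet $f_l$ and $c_l$ vanish, and so does $G=T$. What remains is $R=Ee^{-2wS_n}$. The condition $\Lambda=-E\sinh2w=O(v^{2J+1})$ gives $E_0=0$, so the static potential is zero. This completes the proof of (b). In particular the order reached by the model (\ref{model}) is the best possible with spins zero and one.

\section*{Spin Symmetry Alone}

If the spins are not required to mix with the flavors, one more order can be gained. Work in a single channel and take $Y=1+\lambda\xi^{J-1}-\lambda'\xi^J$. Let $K_+$ and $B$ be the truncations at degree $J-1$ of $K_+^*$ and $B^*$ in (\ref{star}), formed with $Y^*=Y$. Put
\[
K_-=0,\qquad G=\xi K_+,\qquad E=Y-3\xi K_+ ,
\]
which is consistent with $Y=E-A+2F$. Then $T=0$, $X-Y\cosh2w=O(v^{2J+2})$ and $sB-Y\sinh2w=O(v^{2J+1})$. By (\ref{inv}) the breaking is $O(v^{2J+1})$.

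The parameter $\lambda$ enters $K_+$ only through the term $\frac12\lambda\tau^2\xi^{J-1}$. By (\ref{table}), a large $\lambda$ makes all $h_l^2$ positive, and likewise $f_l^2=c_l^2$ for $l\ge1$. The parameter $\lambda'$ enters only $E$. Taking it large afterwards makes the $e_l^2$ as large as (\ref{pos}) requires. The static potential is $Y_0\ne0$.

For the converse let $m\le\sqrt2M$, that is $\alpha\le\sqrt2$. From (\ref{w}),
\begin{equation}
\frac{\tanh2w}{s}=\frac{\beta}{2\sqrt2}\sum_\pm\frac1{x\,[(\sqrt2\alpha\pm1)x+\sqrt2\pm\alpha]} .
\end{equation}
Each term is a positive multiple of $1/(x(x+d))$ with $d\ge0$. For $d>0$,
\[
\frac1{x(x+d)}=\frac d\pi\int_1^\infty\frac{dy}{(y-\xi)\sqrt{y-1}\,(d^2+y-1)},
\]
and for $d=0$ the function is $1/x^2$. So (\ref{st}) applies to $\tanh2w/s$, with a nonzero positive measure $\nu$.

If the breaking were $O(v^{2J+2})$, then $B-X\tanh2w/s$ would be $O(\xi^{J+1})$. Since $B$ has degree at most $J-1$, this gives $\int X(y)y^{-J-1}d\nu=0$. But
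\[
-X=\sum(e_l^2P_l+f_l^2C_l+c_l^2P_l')
\]
is strictly positive for $\xi\ge1$ unless all $e_l,f_l,c_l$ vanish. In that case $G=T=O(\xi^{J+1})$ also vanishes, and the multiplet is empty. This proves (c).

\section*{Remarks on Smoothness and Spin-Flavor Symmetry}

It has long been known that spin and internal symmetries cannot be joined exactly in a relativistic $S$ matrix$^{\cite{nogo}}$. Results (a) and (b) measure the obstruction for meson exchange. At fixed $v<1$ the breaking can be made exponentially small in $J$. Its leading coefficient can be kept polynomial in $J$, but it cannot fall below a fixed fraction of the static exchange force.

The residue (\ref{R}) is a routine application of helicity methods$^{\cite{hel}}$, and we claim no novelty for it. Potentials for spins up to two can be found in Refs.~\cite{nag,kf}. That boosts tie the spin-orbit force to the central force is the content of the Gromes relation$^{\cite{gro}}$. The proof of (b) borrows from dispersive positivity bounds$^{\cite{pos}}$ the idea of writing a Taylor coefficient as a positive integral. Here the integral runs over the kinematic cut of the Wigner rotation. The statement on the quark-antiquark channel extends to all spins the coherence of tensor forces found by Dover and Richard$^{\cite{dr}}$.

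The closest later treatment of Wigner symmetry in boson exchange that we know is by Calle Cord\'on and Ruiz Arriola$^{\cite{cr}}$. It rests on the large $N_c$ analysis$^{\cite{ks}}$ and treats the tensor and spin-orbit forces as symmetry breaking perturbations. Explanations based on large scattering lengths$^{\cite{msw}}$ or on entanglement$^{\cite{ent}}$ work with contact interactions, where the symmetry breaking coefficients can simply be set to zero. The exact spin symmetry of the Dirac equation with equal scalar and vector potentials$^{\cite{br}}$ concerns one fermion in an external field. None of these works determines the attainable order for two recoiling fermions.

Our results concern the pole term of one boson exchange, with flavor $SU(N)$ assumed. Smoothness by itself gives spin symmetry, and its enlargement to $SU(2N)$ needs the further conditions (\ref{chan}). We do not claim that QCD selects the couplings constructed here. Two quantitative questions remain open: the true growth of the least possible $|Q_J|$ between the bounds (\ref{lower}) and (\ref{upper}), and the optimality of (c) for $\sqrt2M<m<2M$.

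\begin{thebibliography}{99}
\bibitem{mr} C. M\o ller and L. Rosenfeld, K. Dan. Vidensk. Selsk. Mat.-Fys. Medd. {\bf 17}, No. 8 (1940).
\bibitem{sch} J. Schwinger, Phys. Rev. {\bf 61}, 387 (1942).
\bibitem{cat} S. Catto, {\it Chiral Symmetry and Vertex Symmetry in the extended Moeller-Rosenfeld Model}, arXiv preprint (February 2003).
\bibitem{hel} M. Jacob and G. C. Wick, Ann. Phys. {\bf 7}, 404 (1959); M. L. Goldberger, M. T. Grisaru, S. W. MacDowell and D. Y. Wong, Phys. Rev. {\bf 120}, 2250 (1960).
\bibitem{nag} M. M. Nagels, T. A. Rijken and J. J. de Swart, Phys. Rev. D {\bf 17}, 768 (1978).
\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vol. II (Academic Press, 1975), Theorem X.12.
\bibitem{case} K. M. Case, Phys. Rev. {\bf 80}, 797 (1950).
\bibitem{lm} H. J. Lipkin and S. Meshkov, Phys. Rev. Lett. {\bf 14}, 670 (1965).
\bibitem{nogo} S. Coleman and J. Mandula, Phys. Rev. {\bf 159}, 1251 (1967); see also R. Blankenbecler, M. L. Goldberger, K. Johnson and S. B. Treiman, Phys. Rev. Lett. {\bf 14}, 518 (1965).
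\bibitem{kf} D. Khadka and V. V. Flambaum, arXiv:2608.30240.
\bibitem{gro} D. Gromes, Z. Phys. C {\bf 26}, 401 (1984).
\bibitem{pos} A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, JHEP {\bf 10}, 014 (2006).
\bibitem{dr} C. B. Dover and J.-M. Richard, Phys. Rev. D {\bf 17}, 1770 (1978).
\bibitem{cr} A. Calle Cord\'on and E. Ruiz Arriola, Phys. Rev. C {\bf 78}, 054002 (2008).
\bibitem{ks} D. B. Kaplan and M. J. Savage, Phys. Lett. B {\bf 365}, 244 (1996); D. B. Kaplan and A. V. Manohar, Phys. Rev. C {\bf 56}, 76 (1997).
\bibitem{msw} T. Mehen, I. W. Stewart and M. B. Wise, Phys. Rev. Lett. {\bf 83}, 931 (1999).
\bibitem{ent} S. R. Beane, D. B. Kaplan, N. Klco and M. J. Savage, Phys. Rev. Lett. {\bf 122}, 102001 (2019); I. Low, T. R. Richardson and S. Trifinopoulos, arXiv:2606.17148.
\bibitem{br} G. B. Smith and L. J. Tassie, Ann. Phys. {\bf 65}, 352 (1971); J. S. Bell and H. Ruegg, Nucl. Phys. B {\bf 98}, 151 (1975).
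\end{thebibliography}

\end{document}
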